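\documentclass[12pt]{article}

\usepackage{amsmath,amssymb,amsthm,hyperref}
\usepackage[margin=2.7cm]{geometry}

\def\R{{\mathbb R}}
\def\Z{{\mathbb Z}}
\def\eps{\varepsilon}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}

\title{Neumaier graphs whose order is superpolynomial in the smallest eigenvalue}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
A strictly Neumaier graph is an edge-regular graph that has a regular clique and is neither complete nor strongly regular. By a theorem of Neumaier, a primitive strongly regular graph with smallest eigenvalue $-m$ is a Latin square graph or a Steiner graph, or else its order is bounded by a polynomial in $m$. We show that no such bound holds for edge-regular graphs with a regular clique. For every large $m$ we construct a strictly Neumaier graph with smallest eigenvalue at least $-m$ and at least $m^{c\log m}$ vertices, where $c>0$ is an absolute constant.
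\end{abstract}

\section{Introduction}

A $k$-regular graph on $v$ vertices is \emph{edge-regular} with parameters $(v,k,\lambda)$ if each of its edges lies in exactly $\lambda$ triangles. A clique $C$ in such a graph is \emph{regular}, with \emph{nexus} $e>0$, if each vertex not in $C$ has exactly $e$ neighbours in $C$. Non-complete edge-regular graphs with a regular clique are known as \emph{Neumaier graphs}, and those that are not strongly regular as \emph{strictly Neumaier graphs}.

Neumaier \cite{N81} asked in 1981 whether strictly Neumaier graphs exist, and Greaves and Koolen \cite{GK18,GK19} showed that they do. There are now many constructions, see for instance \cite{ACDKV,ACDKZ,EGKM,EGP,GT}. It is therefore natural to ask how much of the theory of strongly regular graphs survives in this larger class. Abiad, De Bruyn, D'haeseleer and Koolen \cite{ADDK} studied this from the spectral side. They proved that a Neumaier graph is strongly regular if it has at most four distinct eigenvalues, if its cliques obey the Delsarte bound, or if its smallest eigenvalue is $-2$.

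The last of these results points to one of the main structure theorems for strongly regular graphs. Making a result of Sims explicit, Neumaier \cite{N79} proved that a primitive strongly regular graph with smallest eigenvalue $-m$ is a Latin square graph, is the block graph of a Steiner system, or has order bounded by a fixed polynomial in $m$; see also \cite[Section 8.6]{BVM}. His bound was recently improved by Koolen, Lv, Markowsky and Park \cite{KLMP}. Related theorems are known for regular graphs in which the number of common neighbours is prescribed for non-adjacent vertices, or for vertices at distance two \cite{KCY,KGYY,O}. For Neumaier graphs, the corresponding statement would be that strong regularity is forced once the order exceeds some polynomial in $m$. The case $m=2$ supports this. So do, for example, the strictly Neumaier graphs of Greaves and Tan \cite{GT}, which have smallest eigenvalue $-m$ and $m(m-1)(m-3)$ vertices. We know of no earlier family that violates it.

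In this paper we show that the statement is false. In Section \ref{sec:main} we construct strictly Neumaier graphs of arbitrarily large order $v$ whose smallest eigenvalue is at least $-\exp(O(\sqrt{\log v}))$, and so is $v^{o(1)}$ in absolute value. The main tool is Behrend's construction of large sets without arithmetic progressions \cite{B}, which we use to avoid unwanted triangles in the manner of Ruzsa and Szemer\'edi \cite{RS}. We do not decide whether the number of strictly Neumaier graphs is finite for each fixed $m$. In Section \ref{sec:fixed} we explain why a proof of this would also prove a density theorem of Roth type.

\section{Strictly Neumaier graphs of superpolynomial order}\label{sec:main}

We write $\theta_{\min}$ for the smallest eigenvalue of a graph. Our main result is the following.

\begin{theorem}\label{thm:main}
There is a constant $c>0$ such that for every sufficiently large $m$ there is a strictly Neumaier graph with $\theta_{\min}\geq -m$ and at least $m^{c\log m}$ vertices.
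\end{theorem}

\noindent We prove a more precise statement. Put
\[ w_0:=19\cdot 380^{18},\qquad M(w):=20!\,w^2(2w+1)(3w-1)(4w+1). \]
No attempt has been made to optimize the constants.

\begin{theorem}\label{thm:precise}
There is a constant $c_1>0$ with the following property. Let $w$ be a sufficiently large multiple of $w_0$, and let $\lambda$ be a positive multiple of $M(w)$ with
\begin{equation}\label{eq:range}
\lambda\leq \exp\big(c_1(\log w)^2\big).
\end{equation}
Then there is a strictly Neumaier graph with parameters
\[ (v,k,\lambda)=\big((\lambda+2)(19\lambda+40w),\ 20\lambda+40w,\ \lambda\big) \]
and $\theta_{\min}\geq -400w$. It has exactly one regular clique, of order $\lambda+2$ and nexus $1$.
\end{theorem}

\noindent To deduce Theorem \ref{thm:main}, take the largest multiple $w$ of $w_0$ with $400w\leq m$, and then the largest multiple $\lambda$ of $M(w)$ that satisfies (\ref{eq:range}). Since $M(w)=O(w^5)$, for large $m$ we get $v>\lambda\geq\frac12\exp(c_1(\log w)^2)\geq m^{(c_1/2)\log m}$.

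\medskip\noindent The idea of the construction is as follows. If $b$ divides $\lambda$, then the complete multipartite graph on $\lambda+2b$ vertices with parts of size $b$ has valency $\lambda+b$ and smallest eigenvalue $-b$, and each of its edges lies in $\lambda$ triangles. We call $b$ its \emph{weight}. The regular clique is the case $b=1$. If such graphs are glued together without creating new triangles, in such a way that each vertex lies in $20$ of them with total weight $40w$, then the result is edge-regular and $|\theta_{\min}|=O(w)$. The gluing is done in Section \ref{sec:glue}. The number of vertices is dictated by the regular clique, and this leads to restrictive divisibility conditions. To meet them we need a second building block, described in Section \ref{sec:net}. We solve the conditions in Section \ref{sec:count}, define the graph in Section \ref{sec:graph}, and verify its properties in Section \ref{sec:verify}.

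From now on $w$ and $\lambda$ are as in Theorem \ref{thm:precise}, so that $\lambda\geq w^5$. All implied constants are absolute, and $\eps:=10^{-4}$.

\subsection{Gluing complete multipartite graphs}\label{sec:glue}

We start with a standard form of Behrend's construction \cite{B}, and recall the proof.

\begin{lemma}\label{lem:behrend}
For all large $N$ there is a set $D\subseteq\{0,\ldots,N-1\}$ of size at least $N\exp(-O(\sqrt{\log N}))$ with the following property.
\begin{itemize}
\item[$(\ast)$] If $\alpha_1,\alpha_2,\alpha_3$ are non-zero integers with sum $0$ and $|\alpha_i|\leq300$, and $d_1,d_2,d_3\in D$ satisfy $\alpha_1d_1+\alpha_2d_2+\alpha_3d_3=0$, then $d_1=d_2=d_3$.
\end{itemize}
\end{lemma}
\begin{proof}
Put $l:=\lceil\sqrt{\log N}\rceil$ and $b:=\lfloor N^{1/l}/300\rfloor$. Some sphere about the origin contains at least $b^l/(lb^2)=N\exp(-O(\sqrt{\log N}))$ points of $\{0,\ldots,b-1\}^l$. Let $D$ consist of the integers that have these points as digit vectors in base $300b$. After renumbering, the equation in $(\ast)$ reads $\alpha d_1+\beta d_2=(\alpha+\beta)d_3$ with $\alpha,\beta>0$ and $\alpha+\beta\leq300$. No carries occur, so the digit vectors satisfy the same equation. As they lie on a sphere, they coincide.
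\end{proof}

\noindent The Ruzsa--Szemer\'edi construction \cite{RS} turns such a set into a system of edge-disjoint triangles that form no further triangle. We need a version in which all sizes can be prescribed exactly.

Let $U$ be a set with $|U|\leq20\lambda^2$. A list $U_1,\ldots,U_g$ of at most $300$ subsets of $U$ is \emph{admissible} if each $U_i$ is given a \emph{slope} $\sigma_i\in\{1,\ldots,300\}$ and a \emph{shape} $(p_i,r_i,a_i)$ of positive integers such that
\begin{itemize}
\item $|U_i|=p_ir_ia_i$, $p_i\geq\lambda/100$ and $a_i\geq w/2$;
\item if $i\neq j$ and $\sigma_i=\sigma_j$, then $U_i\cap U_j=\emptyset$ and $p_i=p_j$.
\end{itemize}
A \emph{realization} of the list is a partition of each $U_i$ into sets $U_{i,1},\ldots,U_{i,p_i}$, together with a partition of each $U_{i,t}$ into $r_i$ \emph{classes} of size $a_i$. For a slope $\sigma$ in use and an index $t$, the union of the sets $U_{i,t}$ with $\sigma_i=\sigma$ is called a \emph{piece}. Its \emph{centre} is the point $t/p_i$ of the circle $\R/\Z$. Each piece is partitioned into classes, and different pieces of the same slope are disjoint. The \emph{graph} $\Delta$ of the realization has vertex set $U$, two vertices being adjacent if they lie in different classes of some piece.

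\begin{proposition}\label{prop:glue}
If $c_1$ is small enough and $w$ is large enough, then every admissible list has a realization with the following properties.
\begin{itemize}
\item[$(a)$] Two vertices that lie together in two different pieces are not adjacent in $\Delta$.
\item[$(b)$] Every triangle of $\Delta$ is contained in a piece.
\item[$(c)$] The centres of two intersecting pieces are at distance at most $\eps$.
\end{itemize}
\end{proposition}

\noindent By $(a)$, each edge of $\Delta$ lies in a unique piece, and each piece induces a complete multipartite graph whose parts are its classes.

\begin{proof}
Write $\|\cdot\|$ for the distance to $0$ in $\R/\Z$, and put
\[ T:=2^{300},\quad \nu:=\lfloor\sqrt w\rfloor,\quad \eta:=\frac{2\nu}{w},\quad \rho:=\frac{200(T+1)}{\lambda},\quad L:=\Big\lfloor\frac1{7\rho}\Big\rfloor . \]
Then $L=\Theta(\lambda)$ and $6\rho<1/L$.

\medskip\noindent\emph{Step 1: clusters.} Divide $U$ into at most $T$ \emph{atoms}, two vertices being in the same atom if they belong to the same sets $U_i$. Divide an atom of size $n$ into $\lfloor(1-\eta)n/\nu\rfloor$ \emph{big clusters} of size $\nu$, and \emph{small clusters} of size $1$. The number of small clusters in this atom lies between $\eta n$ and $\eta n+\nu$. The total number of clusters is therefore at most $|U|/\nu+\eta|U|+T\nu=O(\lambda^2/\sqrt w)$.

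\medskip\noindent\emph{Step 2: labels and positions.} Let $D$ be given by Lemma \ref{lem:behrend} with $N=\lfloor L/10^7\rfloor$. We give each cluster a \emph{label} $d\in D$ and a \emph{position} $x\in\R/\Z$. Consider the clusters of one size in one atom, and write their number as $fL+f'$ with $0\leq f'<L$. The first $fL$ of them get the positions $j/(fL)$, $0\leq j<fL$, and $f$ labels, one for each residue class of $j$ modulo $f$. The other $f'$ get the positions $j/f'$, $0\leq j<f'$, and one further label. New labels are used for each atom and each size.

This takes $O(\lambda^2/(L\sqrt w))+2T=O(\lambda/\sqrt w)$ labels. By (\ref{eq:range}), we have $|D|\geq\lambda w^{-1/4}$ if $c_1$ is small enough and $w$ is large. So there are enough labels. By construction,
\begin{equation}\label{eq:apart}
\mbox{distinct clusters with the same label have positions at distance at least }1/L.
\end{equation}

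For a slope $\sigma$, define the \emph{$\sigma$-position} of a cluster as $x+\sigma d/L$. Among the first $fL$ clusters above, the positions of those with a given label form a coset of $\frac1L\Z/\Z$, and adding $\sigma d/L$ preserves this coset. The positions of the other $f'$ clusters are all shifted by the same amount. Hence the $\sigma$-positions of the clusters of one size in one atom form a union of at most two equally spaced subsets of the circle, counted with multiplicity.

\medskip\noindent\emph{Step 3: classes.} Fix a set $U_i$, with slope $\sigma$ and shape $(p,r,a)$, and put $z:=pr$. Suppose that $U_i$ consists of $B$ big and $S$ small clusters, so that $\nu B+S=za$. Since $\eta a\geq\nu$, Step 1 gives
\[ S\geq\nu z,\qquad \nu B\leq z(a-\nu),\qquad B\geq(1-\eta)za/\nu-T\geq z . \]
Number the big clusters of $U_i$ in increasing order of their $\sigma$-positions in $[0,1)$, and do the same for the small clusters. An equally spaced set of $n$ points has between $yn-1$ and $yn+1$ points in an arc of length $y$. By Step 2, the $\sigma$-position of the $j$th big cluster is therefore within $2T/B\leq 2T/z$ of $j/B$. Likewise, that of the $j$th small cluster is within $2T/z$ of $j/S$.

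For $0\leq l\leq z$, put $B_l:=\lfloor lB/z\rfloor$ and $S_l:=la-\nu B_l$. Then $B_0=S_0=0$, $B_z=B$, $S_z=S$ and $lS/z\leq S_l<lS/z+\nu$. The sequence $(S_l)$ is non-decreasing, because $\nu(B_l-B_{l-1})\leq\nu B/z+\nu\leq a$. Let the $l$th class consist of the big clusters with numbers in $(B_{l-1},B_l]$ and the small clusters with numbers in $(S_{l-1},S_l]$. It has exactly $a$ vertices. For each of its clusters, the ratio $j/B$ or $j/S$ is within $1/z$ of $l/z$.

Let $U_{i,t}$ be the union of the classes with $(t-1)r<l\leq tr$. The $\sigma$-position of each cluster in $U_{i,t}$ is then within $(2T+1)/z+1/p\leq(2T+2)/p\leq\rho$ of $t/p$. We have obtained a realization in which every class is a union of clusters, and
\begin{equation}\label{eq:near}
\|x+\sigma d/L-\gamma\|\leq\rho
\end{equation}
for every cluster in a piece with slope $\sigma$ and centre $\gamma$.

\medskip\noindent\emph{Step 4: the three properties.} Give each vertex the label and position of its cluster. By (\ref{eq:near}), the position of a vertex is within $\rho+300/10^7\leq\eps/2$ of the centre of every piece containing it. This proves $(c)$.

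If two vertices with labels $d,d'$ and positions $x,x'$ lie in a piece of slope $\sigma$, then
\begin{equation}\label{eq:pair}
\|x-x'+\sigma(d-d')/L\|\leq2\rho .
\end{equation}
If moreover $d=d'$, then by (\ref{eq:apart}) they lie in the same cluster. They are then in the same class of every piece containing them, and so are not adjacent. Thus adjacent vertices have different labels.

Suppose that the two vertices also lie in a second piece. Its slope $\sigma'$ differs from $\sigma$, and (\ref{eq:pair}) gives $\|(\sigma-\sigma')(d-d')/L\|\leq4\rho<1/L$. So the integer $(\sigma-\sigma')(d-d')$ is divisible by $L$. Its absolute value is less than $L$, and hence $d=d'$. This proves $(a)$.

Finally, consider a triangle whose vertices have labels $d_1,d_2,d_3$ and whose edges lie in pieces of slopes $\sigma_{12},\sigma_{23},\sigma_{31}$. If two of these slopes are equal, then the corresponding pieces coincide, since they intersect, and this piece contains the triangle. Otherwise we add three instances of (\ref{eq:pair}) and use $6\rho<1/L$. As before, we find
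\[ (\sigma_{12}-\sigma_{31})d_1+(\sigma_{23}-\sigma_{12})d_2+(\sigma_{31}-\sigma_{23})d_3=0 . \]
Now $(\ast)$ gives $d_1=d_2=d_3$, which is impossible for adjacent vertices. This proves $(b)$.
\end{proof}

\subsection{Inflated nets}\label{sec:net}

The second building block is obtained from a net with $20$ parallel classes by the usual inflation with an orthogonal array. Put $h:=\lambda/(20w)+1$. Then $h\equiv1\pmod{19!}$, so $1,\ldots,19$ are units in $\Z_h$. Writing $[n]=\{1,\ldots,n\}$, consider the set
\[ \Z_h^2\times[380]^{20}\times[w/w_0] . \]
We denote its elements by $(x,y;\xi_0,\ldots,\xi_{19};\zeta)$, and call $(x,y)$ the \emph{base point} of such an element. For $0\leq j\leq19$, a \emph{line of direction $j$} is a subset defined by prescribing the values of $x+jy$ and $\xi_j$. Let $\Lambda$ be the graph on this set in which two vertices are adjacent if they lie on a common line and have different base points.

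\begin{lemma}\label{lem:net}
The lines of a given direction partition $\Lambda$, and there are $19(\lambda+20w)/w$ of them. Each line induces a complete multipartite graph on $\lambda+20w$ vertices with parts of size $20w$. Each edge lies on a unique line, and its ends have $\lambda-20w$ common neighbours on this line and $18w$ common neighbours off it. In particular, $\Lambda$ has valency $20\lambda$.
\end{lemma}
\begin{proof}
There are $380h=19(\lambda+20w)/w$ lines of each direction. A line has $h$ base points, with $380^{19}w/w_0=20w$ vertices over each of them. Two lines of different directions have exactly one base point in common, and they meet in $380^{18}w/w_0=w/19$ vertices. So each edge lies on only one line.

Let $uu'$ be an edge on a line $\ell$ of direction $j$. Clearly $u$ and $u'$ have $\lambda-20w$ common neighbours on $\ell$. A common neighbour off $\ell$ lies on a line of direction $i$ through $u$ and on a line of direction $i'$ through $u'$, where $i$, $i'$ and $j$ are distinct, and it determines $i$ and $i'$. Conversely, for each of the $19\cdot18$ such pairs $(i,i')$, the two lines meet over a base point that is not a base point of $\ell$. They thus provide $w/19$ common neighbours off $\ell$. The total is $18w$.
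\end{proof}

\noindent We will use $K:=4w/95$ disjoint copies of $\Lambda$. Together they contain
\[ Z:=\tfrac45(\lambda+20w) \]
lines of each direction. Note that $K$, $Z/K$ and $Z/20$ are integers, and that $1/K\leq\eps$.

\subsection{The divisibility conditions}\label{sec:count}

We use seven weights $b$, all of which divide $\lambda$. For each of them we define integers $P_b$ and $Q_b$ as follows.
\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{c|c|l}
b & P_b & \multicolumn{1}{c}{Q_b}\\ \hline
w & 17(\lambda+2) & \big(\frac{117}{5}+\frac{182}{w}+\frac{2}{w^2}\big)\lambda+864w+736\\
2w & 0 & \big(\frac{1433}{5}-\frac{368}{w}-\frac{4}{w^2}\big)\lambda-2464w-26\\
2w+1 & 0 & \big(1+\frac2w\big)\lambda-2\\
3w-1 & \lambda+2 & \lambda-2\\
3w & 0 & \big(\frac{164}{5}+\frac{186}{w}+\frac{2}{w^2}\big)\lambda+288w+14\\
4w+1 & 0 & \big(1-\frac2w\big)\lambda+1\\
20w & \lambda+2-Z & 0
\end{array}
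\]
For large $w$, every non-zero $P_b$ is at least $\lambda/6$, and every non-zero $Q_b$ is at least $\lambda/2$. Put
\[ V:=\sum_b P_b(\lambda+b),\qquad
R_b:=P_b(\lambda+2b-1)+Q_b(\lambda+2b)+\begin{cases} Z(40w-1)&\mbox{if }b=20w,\\ 0&\mbox{otherwise.}\end{cases} \]
In the next subsection, $V$ will be the number of vertices of $\Delta$, and $R_b$ the sum of the sizes of the pieces of weight $b$.

\begin{lemma}\label{lem:slots}
We have $0<V\leq20\lambda^2$. Each element of a set $U$ of size $V$ can be given $20$ \emph{slots}, each slot carrying one of the seven weights, in such a way that
\begin{itemize}
\item[$(a)$] the weights of the slots of each element add up to $40w$;
\item[$(b)$] each element has at least one slot of weight $w$, and at most one slot with weight in $\{3w-1,20w\}$;
\item[$(c)$] for each $b$, there are exactly $R_b$ slots of weight $b$.
\end{itemize}
\end{lemma}
\begin{proof}
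Put $W:=V-R_{20w}-R_{3w-1}$. We use five types of elements. The table gives the number of slots of each weight on an element of each type, and the number of elements of that type.
\[
\begin{array}{ccccccc|c}
w&2w&2w+1&3w-1&3w&4w+1&20w&\mbox{number of elements}\\ \hline
18&1&0&0&0&0&1&R_{20w}\\
1&17&1&1&0&0&0&R_{2w+1}\\
3&15&0&1&0&1&0&R_{4w+1}\\
2&16&0&0&2&0&0&3W-R_{3w}\\
3&14&0&0&3&0&0&R_{3w}-2W
\end{array}
\]
Each type has $20$ slots and satisfies $(a)$ and $(b)$. Expanding the definitions in powers of $\lambda$ gives the following coefficients.
\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{c|c|c|c}
 &\lambda^2&\lambda&1\\ \hline
V&\frac{91}{5}&8w+37&-320w^2+80w-2\\
W&16&-28w+41&-320w^2+2\\
R_{w}&\frac{202}{5}+\frac{182}{w}+\frac{2}{w^2}&\frac{4724}{5}w+1117+\frac4w&1728w^2+1540w-34\\
R_{2w}&\frac{1433}{5}-\frac{368}{w}-\frac{4}{w^2}&-\frac{6588}{5}w-1498-\frac{16}{w}&-9856w^2-104w\\
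R_{2w+1}&1+\frac2w&4w+8+\frac4w&-8w-4\\
R_{3w-1}&2&12w-5&-2\\
R_{3w}&\frac{164}{5}+\frac{186}{w}+\frac{2}{w^2}&\frac{2424}{5}w+1130+\frac{12}{w}&1728w^2+84w\\
R_{4w+1}&1-\frac2w&8w-13-\frac4w&8w+2\\
R_{20w}&\frac15&24w+1&80w-2
\end{array}
\]
Since $\lambda\geq w^5$, the numbers $V$, $3W-R_{3w}$ and $R_{3w}-2W$ are equal to $\frac{91}{5}\lambda^2$, $\frac{76}{5}\lambda^2$ and $\frac45\lambda^2$, respectively, up to errors $O(\lambda^2/w)$. So $0<V\leq20\lambda^2$, and the five numbers of elements are positive integers. Comparing coefficients, we find
\begin{align*}
R_{3w-1}&=R_{2w+1}+R_{4w+1},\\
R_w&=18R_{20w}+R_{2w+1}+3R_{4w+1}+R_{3w},\\
R_{2w}&=R_{20w}+17R_{2w+1}+15R_{4w+1}+20W-2R_{3w}.
\end{align*}
The last two types together consist of $W$ elements. These have $R_{3w}$ slots of weight $w$, as many of weight $3w$, and $20W-2R_{3w}$ of weight $2w$. The first identity now shows that there are $V$ elements in all. The three identities give $(c)$ for $b=3w-1$, $w$ and $2w$, and for the other weights $(c)$ is immediate.
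\end{proof}

\subsection{The graph}\label{sec:graph}

Let $U$ be as in Lemma \ref{lem:slots}. We distribute the slots over a number of sets, none of which contains two slots of the same vertex. Each of these sets can then be regarded as a subset of $U$.

\begin{enumerate}
\item For $b=20w$ and $b=3w-1$, let $X_b$ consist of any $P_b(\lambda+b)$ slots of weight $b$. By Lemma \ref{lem:slots}$(b)$, all these slots belong to different vertices. Exactly $P_w(\lambda+w)$ vertices remain, and we let $X_w$ consist of one slot of weight $w$ from each of them. So $X_w$, $X_{3w-1}$ and $X_{20w}$ partition $U$. We give $X_b$ the shape $(P_b,\lambda/b+1,b)$.

\item For the same three values of $b$, let $Y_b$ consist of $P_b(b-1)$ unused slots of weight $b$, and give it the shape $(P_b,1,b-1)$. For $b=w$, we take these slots from distinct vertices of $X_{20w}$, which is possible because $|X_{20w}|\geq\lambda^2/6$. In all three cases $X_b$ and $Y_b$ are disjoint subsets of $U$.

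\item There remain $Z(40w-1)$ slots of weight $20w$. We divide them into a set $Y^0$ of shape $(Z,1,2w-1)$ and sets $Y^1,\ldots,Y^{19}$ of shape $(Z,1,2w)$.

\item For each of the six weights $b\neq20w$, there remain $Q_b(\lambda+2b)$ slots. Write $Q_b=21p+20p'$ with integers $p,p'=Q_b/41+O(1)$, so that $p,p'\geq\lambda/100$. List the remaining slots of weight $b$ so that those of any one vertex are consecutive. Deal the first $21p(\lambda+2b)$ of them cyclically into $21$ sets, and the others cyclically into $20$ further sets. As a vertex has only $20$ slots, no set receives two of them. These sets get the shapes $(p,\lambda/b+2,b)$ and $(p',\lambda/b+2,b)$, respectively.
\end{enumerate}

\noindent This gives $3+3+20+246=272$ subsets of $U$. We give $X_b$ and $Y_b$ the same slope, and otherwise use different slopes for different sets. The list is admissible. Fix a realization as in Proposition \ref{prop:glue}, with graph $\Delta$. The \emph{weight} of a piece is the weight of the slots from which it is made. Each vertex of $U$ lies in exactly $20$ pieces, and their weights add up to $40w$. There are three kinds of pieces.
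\begin{itemize}
\item An \emph{ordinary piece} comes from item 4. If its weight is $b$, it has $\lambda+2b$ vertices, in classes of size $b$.
\item A \emph{pointed piece} comes from $X_b$ and $Y_b$. It is the union of a \emph{body}, which has $\lambda+b$ vertices in classes of size $b$, and a \emph{cap}, which is a single class of size $b-1$. There are $P_b$ pointed pieces of weight $b$.
\item A \emph{net cap of direction $j$} comes from $Y^j$. It has weight $20w$ and is a single class, of size $2w-1$ if $j=0$ and of size $2w$ otherwise. There are $Z$ net caps of each direction.
\end{itemize}

Now take disjoint copies $\Lambda_0,\ldots,\Lambda_{K-1}$ of $\Lambda$. Exactly $Z/K$ net caps of direction $j$ have their centre in the arc
\begin{equation}\label{eq:arc}
\Big(\frac j{20}+\frac iK,\ \frac j{20}+\frac{i+1}K\Big]\subset\R/\Z .
\end{equation}
Assign these caps bijectively to the $Z/K$ lines of direction $j$ in $\Lambda_i$. Let $\Gamma'$ be the graph obtained from the disjoint union of $\Delta,\Lambda_0,\ldots,\Lambda_{K-1}$ by joining all vertices of each line to all vertices of its cap. By Lemma \ref{lem:slots}$(b)$, a vertex of $U$ lies in at most one net cap.

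\begin{lemma}\label{lem:caps}
The neighbours in $U$ of a vertex of $\Lambda_i$ are pairwise non-adjacent.
\end{lemma}
\begin{proof}
These neighbours form the caps of $20$ lines of $\Lambda_i$, one of each direction. Each cap is a coclique by Proposition \ref{prop:glue}$(a)$. If an edge joined two of the caps, then the piece containing that edge would meet both of them. By Proposition \ref{prop:glue}$(c)$, their centres would be at distance at most $2\eps$. But by (\ref{eq:arc}) this distance is at least $1/20-\eps$.
\end{proof}

\noindent From now on the $Z$ lines of direction $0$ are also called \emph{bodies}, of weight $20w$. The bodies then partition the vertex set of $\Gamma'$, and a body of weight $b$ induces a complete multipartite graph of order $\lambda+b$ and valency $\lambda$. There are $\lambda+2$ bodies of weight $20w$, $\lambda+2$ of weight $3w-1$, and $17(\lambda+2)$ of weight $w$.

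\begin{lemma}\label{lem:groups}
The bodies can be divided into $\lambda+2$ groups, each consisting of one body of weight $20w$, one of weight $3w-1$ and $17$ of weight $w$, so that no edge of $\Gamma'$ joins two different bodies of the same group.
\end{lemma}
\begin{proof}
Define the centre of a body to be the centre of its pointed piece or, for a line, of its cap. Let $\mathcal F_1$ and $\mathcal F_2$ be the families of bodies of weight $20w$ and $3w-1$. Divide the bodies of weight $w$ into families $\mathcal F_3,\ldots,\mathcal F_{19}$ according to the index $t$ of their piece modulo $17$. Each family has $\lambda+2$ members, whose centres form a union of at most two equally spaced sets, counted with multiplicity.

Call two bodies \emph{close} if the difference of their centres is within $2\eps$ of a multiple of $1/20$. We claim that two bodies from different families are close whenever an edge joins them. If both lie in $U$, then the piece containing the edge meets both of them, and we apply Proposition \ref{prop:glue}$(c)$. Otherwise, one of them is a line $\ell$ of some $\Lambda_i$, and the other lies in $U$ and meets the cap of a line of $\Lambda_i$. The centre of this cap is within $\eps$ of the centre of the second body. By (\ref{eq:arc}), it also differs from the centre of $\ell$ by a multiple of $1/20$, up to an error of at most $1/K\leq\eps$. This proves the claim.

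The centres of the bodies close to a given body lie in $20$ arcs of length $4\eps$. So each body is close to at most $\delta:=80\eps(\lambda+2)+40$ members of each family, and $18\delta<(\lambda+2)/2$.

We now add the families one at a time. Suppose that $\mathcal F_1,\ldots,\mathcal F_l$, where $1\leq l\leq18$, have been arranged in $\lambda+2$ groups, each having one member of each family and no two close members. Join a group to a member of $\mathcal F_{l+1}$ if that member is close to no body in the group. This bipartite graph has $\lambda+2$ vertices on each side, and all its degrees are at least $\lambda+2-18\delta>(\lambda+2)/2$. By Hall's theorem it has a perfect matching, which we use to extend the groups.
\end{proof}

\noindent Finally, let $\Gamma$ be obtained from $\Gamma'$ by adding a clique $C$ of $\lambda+2$ new vertices, one for each group, and joining each new vertex to all vertices in the $19$ bodies of its group.

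\subsection{Regularity and the smallest eigenvalue}\label{sec:verify}

\begin{lemma}\label{lem:regular}
The graph $\Gamma$ is regular of valency $k=20\lambda+40w$. The clique $C$ is regular with nexus $1$, and $\Gamma$ has $(\lambda+2)(19\lambda+40w)$ vertices.
\end{lemma}
\begin{proof}
A vertex of $C$ has $(\lambda+1)+(\lambda+20w)+(\lambda+3w-1)+17(\lambda+w)=k$ neighbours. A vertex of $\Lambda_i$ has $20\lambda$ neighbours in $\Lambda_i$, $40w-1$ in net caps, and one in $C$.

For a vertex $u\in U$, each piece of weight $b$ containing $u$ accounts for $\lambda+b$ neighbours. This is clear if the piece is ordinary, or if it is pointed and $u$ lies in its cap. If $u$ lies in the body, there are $\lambda$ neighbours in the body, $b-1$ in the cap and one in $C$. If the piece is a net cap, the neighbours are the $\lambda+20w$ vertices of the corresponding line. By Proposition \ref{prop:glue}$(a)$, no neighbour is counted twice. Summing over the $20$ pieces containing $u$ gives $k$.

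Since the bodies partition $\Gamma'$, each vertex outside $C$ has exactly one neighbour in $C$. The number of vertices is therefore $(\lambda+2)(k-\lambda)$.
\end{proof}

\begin{lemma}\label{lem:edge}
Every edge of $\Gamma$ lies in exactly $\lambda$ triangles.
\end{lemma}
\begin{proof}
By Lemma \ref{lem:groups}, the ends of an edge of $\Gamma'$ have a common neighbour in $C$ if and only if they lie in the same body, and this neighbour is then unique. There are five kinds of edges $uu'$.

\smallskip\noindent\emph{Both ends lie in $C$.} The common neighbours are the other $\lambda$ vertices of $C$.

\smallskip\noindent\emph{Only $u$ lies in $C$.} There is no common neighbour in $C$. By Lemma \ref{lem:groups}, the common neighbours are the $\lambda$ neighbours of $u'$ in its own body.

\smallskip\noindent\emph{Both ends lie in $U$.} The edge lies in a unique piece, say of weight $b$. By Proposition \ref{prop:glue} and Lemma \ref{lem:caps}, all common neighbours outside $C$ lie in this piece. Also, $u$ and $u'$ cannot both lie in the body of another piece. If the piece is ordinary, we find $(\lambda+2b)-2b=\lambda$ common neighbours. If it is pointed and one end lies in the cap, we find the $\lambda$ neighbours of the other end in the body. If both ends lie in the body, we find $\lambda-b$ common neighbours in the body, $b-1$ in the cap and one in $C$.

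\smallskip\noindent\emph{Both ends lie in $\Lambda_i$.} By Lemma \ref{lem:net}, there are $\lambda-2w$ common neighbours in $\Lambda_i$. The common neighbours in $U$ form the cap of the unique line through $u$ and $u'$. If this line has direction $0$, there are $2w-1$ of them, and there is one common neighbour in $C$. Otherwise there are $2w$ of them, and there is none in $C$.

\smallskip\noindent\emph{The end $u$ lies on a line $\ell$, and $u'$ lies in the cap of $\ell$.} The ends lie in different bodies, so they have no common neighbour in $C$. By Lemma \ref{lem:caps}, they have none in $U$. The other neighbours of $u'$ are the vertices of $\ell$, and $\lambda$ of these are adjacent to $u$.
\end{proof}

\noindent The edge set of $\Gamma$ is partitioned by the following complete multipartite graphs, which we call its \emph{constituents}: the clique $C$, the ordinary pieces, the pointed pieces, and the lines together with their caps. Here, whenever a constituent contains a body, we add to its cap the vertex of $C$ that is joined to that body. The next lemma is an instance of the familiar method of bounding $\theta_{\min}$ by an edge decomposition; see for example \cite{CEG}.

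\begin{lemma}\label{lem:eigenvalue}
The smallest eigenvalue of $\Gamma$ is at least $-400w$.
\end{lemma}
\begin{proof}
Let $y$ be a real vector indexed by the vertices of $\Gamma$. Let $H$ be a constituent, with parts $H_1,H_2,\ldots$, and let $A_H$ be its adjacency matrix, extended by zeros. All parts have size at most $20w$, so the Cauchy--Schwarz inequality gives
\[ y^TA_Hy=\Big(\sum_{u\in H}y_u\Big)^2-\sum_l\Big(\sum_{u\in H_l}y_u\Big)^2\geq-20w\sum_{u\in H}y_u^2 . \]
The adjacency matrix $A$ of $\Gamma$ is the sum of the matrices $A_H$, and each vertex lies in exactly $20$ constituents. Hence $y^TAy\geq-400w\,y^Ty$.
\end{proof}

\begin{lemma}\label{lem:strict}
The graph $\Gamma$ is not strongly regular, and $C$ is its only regular clique.
\end{lemma}
\begin{proof}
We have $v-k-1=(\lambda+1)(k-\lambda-1)$. So the average number of common neighbours of two non-adjacent vertices is
\[ \bar\mu=\frac{k(k-\lambda-1)}{v-k-1}=\frac{k}{\lambda+1}=20+\frac{40w-20}{\lambda+1}. \]
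This lies strictly between $20$ and $21$, and hence $\Gamma$ is not strongly regular.

All regular cliques of an edge-regular graph have the same order \cite[Theorem 1.1]{N81}, which here is $\lambda+2$. Consider a clique that contains an edge of a constituent $H\neq C$. It has at most $\lambda/w+2$ vertices in $H$, since $H$ has at most that many parts. By Lemma \ref{lem:net} and the proof of Lemma \ref{lem:edge}, it has at most $18w$ vertices outside $H$. Its order is therefore less than $\lambda+2$.
\end{proof}

\noindent Lemmas \ref{lem:regular}--\ref{lem:strict} prove Theorem \ref{thm:precise}, and with it Theorem \ref{thm:main}.

\section{Neumaier graphs with a fixed smallest eigenvalue}\label{sec:fixed}

Neumaier's theorem for strongly regular graphs rests on two inequalities \cite{N79}. The first bounds $\mu$ by a polynomial in $m$. The second, the claw bound, bounds $\lambda$ by a polynomial in $m$ and $\mu$ outside the two geometric families. Our graphs have $\bar\mu<21$, while $\lambda$ is superpolynomial in $m$. So the claw bound has no polynomial analogue for Neumaier graphs in which $\mu$ is replaced by its average $\bar\mu$, the parameter that takes over the role of $\mu$ in \cite{ADDK}.

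It remains open whether, for each fixed $m$, there are only finitely many strictly Neumaier graphs with $\theta_{\min}\geq-m$. The construction shows that such a theorem would have arithmetic content.

\begin{proposition}\label{prop:roth}
Let $r(N)$ be the largest size of a subset of $\{0,\ldots,N-1\}$ with property $(\ast)$. If $r(N)/N$ did not tend to $0$, then Section \ref{sec:main} would give infinitely many strictly Neumaier graphs with $\theta_{\min}\geq-m$ for some fixed $m$.
\end{proposition}
\begin{proof}
Property $(\ast)$ is inherited by subsets and translates, so $r$ is subadditive and $r(N)/N$ tends to its infimum $\beta$. Suppose that $\beta>0$. Condition (\ref{eq:range}) was used only in Step 2 of the proof of Proposition \ref{prop:glue}, to find $O(\lambda/\sqrt w)$ labels below $N=\Theta(\lambda)$. If $w$ is fixed and large enough in terms of $\beta$, then $r(N)\geq\beta N$ provides these labels for every positive multiple $\lambda$ of $M(w)$. All the resulting graphs have $\theta_{\min}\geq-400w$.
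\end{proof}

\noindent Of course $r(N)=o(N)$, by Roth's theorem \cite{R}. Proposition \ref{prop:roth} shows that any proof of finiteness for every $m$ would also be a proof of this fact.

\end{document}
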